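\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline\Omega}

\title{Analytic Curves of Steady Gas Discharges\\ without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
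We study the steady states of Morrow's model of an ionized gas with electron emission at the cathode. Strauss and Suzuki constructed a global analytic curve of such states between concentric spheres, where the equations reduce to ordinary differential equations. We construct a global analytic curve for the full hyperbolic-elliptic system. The electrodes may be nested real-analytic cylinders of arbitrary cross section, or nested real-analytic surfaces of revolution. No transversality condition is needed. The solutions are smooth, their electric field never vanishes, and their densities are bounded in terms of the voltage. As a result the curve either passes through all high voltages or returns to the non-ionized gas. In three dimensions without any symmetry, the curve continues as long as the field stays away from zero.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] gas discharge, Morrow model, analytic global bifurcation, field-line coordinates, critical points
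\item[{\it 2020 Mathematics Subject Classification:}] 35M32, 35B32, 35B38, 35B45, 76X05
\end{description}

\section{Introduction}

\subsection{Ionization model}

A gas between two electrodes conducts once the voltage is high enough for its electrons to replace themselves. They do so by ionizing molecules in the gas, and by way of the resulting ions, which release new electrons when they strike the cathode. See \cite{Rai} for the physics.

The gas fills a bounded domain $\Om\subset\mathbb R^d$, $d=2$ or $3$. Its boundary is the disjoint union of two nonempty compact sets, the anode $\cA$ and the cathode $\cC$, and $\nu$ is the outward unit normal. A planar domain represents the cross section of a cylindrical device. We write $p=\rho_i$ and $n=\rho_e$ for the ion and electron densities and $-\Phi$ for the potential. The steady states of the model in \cite{SS4} solve
\begin{subequations}\label{model}
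\begin{gather}
\mu\nabla\cdot(p\nabla\Phi)=h(|\nabla\Phi|)\,n,\label{ion}\\
-\nabla\cdot(\nabla n+n\nabla\Phi)=h(|\nabla\Phi|)\,n,\label{ele}\\
\Delta\Phi=p-n\label{poi}
\end{gather}
in $\Om$, with the boundary conditions
\begin{gather}
p=n=\Phi=0\quad\text{on }\cA,\\
\Phi=\la,\qquad \pa_\nu n+n\,\pa_\nu\Phi=\ga\mu\,p\,\pa_\nu\Phi\quad\text{on }\cC .
\end{gather}
\end{subequations}
Here $\la>0$ is the voltage, $\mu=k_i/k_e>0$ is the ratio of the mobilities, and $\ga>0$ is the emission coefficient. The ionization rate is $h(\xi)=a\xi e^{-b/\xi}$ with $a,b>0$. It satisfies
\begin{equation}\label{hb}
0<h(\xi)\le\min\{a\xi,\ \kappa\xi^2\}\quad\text{for }\xi>0,\qquad \kappa:=\frac a{eb}.
\end{equation}
We often write $h$ for $h(|\nabla\Phi|)$. The ions travel along the \emph{field lines}, the integral curves of $\nabla\Phi$. With the notation $\dot w=\nabla\Phi\cdot\nabla w$, equations \eqref{ion} and \eqref{poi} give
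\begin{equation}\label{ode}
\dot p=p(n-p)+f,\qquad f:=\mu^{-1}hn .
\end{equation}

\subsection{Physical and mathematical background}

The model goes back to Morrow \cite{Mo} and to Degond and Lucquin-Desreux \cite{DL}. Suzuki and Tani proved solvability for short times \cite{ST1} and studied the loss of stability between plates \cite{ST2}. Strauss and Suzuki obtained global analytic curves of steady states in four settings: between plates without and with emission \cite{SS1,SS2}, and between concentric electrodes without and with emission \cite{SS3,SS4}. In each of them the solutions depend on one variable, so that solving the ion equation gains a derivative.

For non-radial electrodes and no emission, \cite{SS3} gives local bifurcation and leaves global bifurcation as an open problem. A related model, with diffusing ions and prescribed positive boundary densities, is solved in general domains in \cite{HX}. Non-radial discharges have also been computed, for example between eccentric cylinders \cite{DT}. Numerical work treats ignition as an eigenvalue problem \cite{Be}, as we do below.

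The closest result to ours is \cite[Theorem 2.4]{SS4}. It assumes that the electrodes are concentric spheres and that a transversality condition holds at the sparking voltage. It yields an analytic curve along which the densities are unbounded, or the potential is unbounded, or the gas returns to a trivial state. Our aim is to keep the analytic curve while giving up the radial symmetry.

\section{Main results}

Throughout the paper $\pa\Om$ is real-analytic. Let $H$ be harmonic in $\Om$ with $H=0$ on $\cA$ and $H=1$ on $\cC$. It extends analytically to a neighborhood of $\bOm$. The \emph{trivial states} are $(p,n,\Phi)=(0,0,\la H)$. As in \cite{SS3} we assume
\begin{equation}\label{H}
\nabla H\ne0\quad\text{in }\bOm .
\end{equation}
This holds if the electrodes are star-shaped about a common point \cite{SS3}. By Lemma \ref{top} it also holds for all the following domains.

\begin{defn}
A \emph{planar ring} is the region between two nested simple closed curves, one the anode and the other the cathode. A domain in $\mathbb R^3$ is a \emph{ring of revolution} if it is invariant under the rotations about an axis and each component of its section by a plane through the axis is a planar ring. We call both kinds of domain \emph{rings}.
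\end{defn}

Examples are eccentric cylinders, eccentric spheres and nested coaxial tori. A ring need not be convex, star-shaped or nearly radial.

We fix a group of isometries that preserve each electrode, and we work with invariant functions. For a ring of revolution the group must contain the rotations about the axis. Otherwise it may be trivial.

\begin{defn}
A \emph{discharge} is a solution of \eqref{model} in $C^\infty(\bOm)$ with $p,n>0$ in $\bOm\setminus\cA$ and $\nabla\Phi\ne0$ in $\bOm$.
\end{defn}

If $\nabla\Phi\neq0$, then $0<\Phi<\la$ in $\Om$, $\pa_\nu\Phi<0$ on $\cA$, $\pa_\nu\Phi>0$ on $\cC$, and every field line runs from $\cA$ to $\cC$.

Given $\Phi,p,n$, let $N=\cN(\Phi,p,n)$ solve the linear problem
\begin{equation}\label{N}
-\nabla\cdot(\nabla N+N\nabla\Phi)=hn,\qquad N|_\cA=0,\qquad
(\pa_\nu N+N\pa_\nu\Phi)|_\cC=\ga\mu p\,\pa_\nu\Phi .
\end{equation}
Since $\nabla N+N\nabla\Phi=e^{-\Phi}\nabla(e^\Phi N)$, this problem is uniquely solvable and obeys the maximum principle. Fix $\alpha\in(0,1)$ and put $\cB=\{n\in C^{2,\alpha}(\bOm): n|_\cA=0\}$. For $n\in\cB$ we define the next generation of electrons by
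\[
T_\la n=\cN(\la H,p,n),\qquad\text{where}\quad
\mu\la\nabla H\cdot\nabla p=h(\la|\nabla H|)\,n,\quad p|_\cA=0 .
\]
The \emph{reproduction number} $R(\la)$ is the spectral radius of $T_\la$. We call $n\in\cB$ \emph{strictly positive} if $n>0$ off $\cA$ and $\pa_\nu n<0$ on $\cA$. Such functions form the interior of the positive cone of $\cB$.

\begin{lem}\label{KR}
$R(\la)$ is a positive, algebraically simple eigenvalue of $T_\la$ with a strictly positive eigenfunction $\varphi_\la$. No other eigenvalue has a nonnegative eigenfunction. Moreover, $R$ is analytic in $(\la,\ga)$, $\pa_\ga R>0$, and $R\to0$ as $\la\to0$.
\end{lem}

\begin{proof}
The operator $T_\la$ maps $\cB$ into $C^{3,\alpha}$, so it is compact. By the maximum principle and Hopf's lemma, it maps nonzero nonnegative functions to strictly positive ones. The Krein--Rutman theorem gives the first two assertions. It also gives a dual eigenvector $\varphi_\la^*$ that is positive on nonzero nonnegative functions, which we normalize by $\varphi^*_\la(\varphi_\la)=1$.

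Since $T_\la$ is analytic in $(\la,\ga)$ and the eigenvalue is simple, $R$ is analytic, and $\varphi_\la,\varphi_\la^*$ can locally be chosen analytic. We have $\pa_\ga R=\varphi_\la^*((\pa_\ga T_\la)\varphi_\la)>0$. Finally, $\|T_\la\|\to0$ as $\la\to0$ because $h(\la|\nabla H|)\to0$ in every $C^k$.
\end{proof}

We call $\la$ a \emph{critical voltage} if $R(\la)=1$. There are finitely many in each bounded interval. The least of them, if there is any, is the \emph{sparking voltage} $\la^\dagger$.

By an \emph{analytic curve} of discharges we mean a curve that is continuous in every $C^k(\bOm)$ and has, near each of its points, an injective real-analytic reparametrization in the field-line coordinates of Section \ref{S3}. In particular, the voltage and the total current are analytic along it. Let $L$ be the length of the longest field line of $H$.

\begin{thm}\label{main}
Let $\Om$ be a ring and suppose that $R(\la_1)>1$ for some $\la_1$. Then there is an analytic curve $\cK=\{(\la,p,n,\Phi)(s):0<s<\infty\}$ of discharges that tends, as $s\to0$, to a trivial state with a critical voltage $\la_0<\la_1$. As $s\to\infty$,

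either {\rm(i)} $\la(s)\to\infty$,

or {\rm(ii)} the curve tends to a trivial state with a critical voltage $\la^\ddagger>\la_1$.

\noindent In case {\rm(i)}, if $\ga(e^{aL}-1)\ne1$, then $\max(p+n)\ge c\sqrt\la$ for some $c>0$ and all large $s$.

If $R-1$ changes sign at $\la^\dagger$ and $\la_1$ is chosen just above $\la^\dagger$, then $\la_0=\la^\dagger$. If in addition $R'(\la^\dagger)\ne0$, then the discharges near $(\la^\dagger,0,0,\la^\dagger H)$ form a single arc, and $\cK$ is its unique analytic continuation.
\end{thm}

In particular, a ring carries a smooth discharge at every voltage at which $R>1$.

\begin{thm}\label{main3}
Let $\Om\subset\mathbb R^3$ satisfy \eqref{H}, with no symmetry assumed. Then Theorem \ref{main} holds with one further alternative:

{\rm(iii)} $\min_{\bOm}|\nabla\Phi(s_k)|\to0$ along a sequence $s_k\to\infty$ on which the voltage has a finite positive limit and the densities are bounded.
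\end{thm}

The hypothesis $R(\la_1)>1$ follows from Townsend's classical condition.

\begin{thm}\label{spark}
If $\ga(e^{aL}-1)>1$, then $R(\la)>1$ for all large $\la$, and on a ring there is a curve $\cK$ for which {\rm(i)} holds. If $\ga(e^{aL}-1)<1$, then $R(\la)<1$ for all large $\la$. For fixed $\Om,a,b$ and all but countably many $\ga$, we have $R'\ne0$ at every critical voltage.
\end{thm}

To compare with \cite{SS4}, take $\Om=\{1<|x|<2\}$ and the group $O(3)$, so that $L=1$. The equation $T_\la n=n$ is the electron system of that paper for $e^{\la H/2}n$, and the two sparking voltages agree. The transversality condition there amounts to $R'(\la^\dagger)\ne0$; see Lemma \ref{red}. Thus Theorem \ref{main} extends \cite[Theorem 2.4]{SS4} from concentric spheres to rings. It also replaces transversality by a change of sign, and it merges the two unbounded alternatives into one. Theorem \ref{spark} enlarges the set $\{\ga a>1,\ b>4a/e\}$ of \cite[Theorem 2.5]{SS4} to $\{\ga(e^a-1)>1\}$.

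We do not know whether (iii) actually occurs for some non-symmetric domain. We make no claim when $\max R=1$, or when the electrodes are smooth but not analytic.

Section \ref{S3} recasts \eqref{model} as an analytic equation with Fredholm derivative. Section \ref{S4} continues its solution arcs globally. Section \ref{S5} proves the bounds on the densities and the field, and constructs $\cK$. Section \ref{S6} treats high voltage, and Section \ref{S7} proves Theorem \ref{spark}.

Two difficulties are absent in the radial case. The first is that each differentiation of $p$ with respect to $\Phi$ costs a derivative across the field lines. We therefore take the field lines themselves as unknowns. Similar devices are used for water waves \cite{CS} and for the analyticity of fluid trajectories \cite{Sh}. The second is that these coordinates break down if the field vanishes. In a ring, zeros of the gradient of a solution of an elliptic equation can be excluded by counting indices, as in \cite{Al}. We apply this to \eqref{ion}, viewed as an equation for $\Phi$. The main work is to show that its coefficient $p$ stays positive and Lipschitz as the field degenerates.

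\section{Field-line coordinates and the linearized problem}\label{S3}

\subsection{An analytic equation}

Put $Q=\cA\times[0,1]$. For a smooth solution with $\nabla\Phi\ne0$, let $\tau(y)$ be the time that the field line from $y\in\cA$ takes to reach $\cC$, and let $Y(y,t)$ be its position at time $t\tau(y)$. Then $Y:Q\to\bOm$ is a diffeomorphism. All the trivial states give the same map $Y_0$.

Our unknowns are $\la$ and
\[
Y\in C^{2,\alpha}(Q;\mathbb R^d),\qquad \tau\in C^{2,\alpha}(\cA),\qquad \tilde p,\tilde n\in C^{2,\alpha}(Q),
\]
where $Y-Y_0$, $\tilde p$ and $\tilde n$ vanish at $t=0$. In a tubular neighborhood of $\cC$, the nearest-point projection $\Pi$ and the outward signed distance $d_\cC$ are analytic. If $Y(\cdot,1)$ takes its values in that neighborhood, we set
\[
\bar Y(y,t)=Y(y,t)+t\{\Pi(Y(y,1))-Y(y,1)\}.
\]
This map sends the two ends of $Q$ into $\cA$ and $\cC$. If it is a diffeomorphism onto $\bOm$, we put $p=\tilde p\circ\bar Y^{-1}$ and $n=\tilde n\circ\bar Y^{-1}$. We then let $\Phi$ solve \eqref{poi} with boundary values $0$ and $\la$, and define
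\[
W=\nabla\Phi\circ\bar Y,\qquad N=\cN(\Phi,p,n).
\]
Let $\cO$ be the open set of $(\la,Y,\tau,\tilde p,\tilde n)$ for which this construction applies, $\la>0$, $\tau>0$, and $W$ has no zero. On $\cO$ define $\cF=(\cF_1,\dots,\cF_4)$ by
\begin{align*}
\cF_1&=Y-y-\tau\int_0^tW\,dt', &
\cF_2&=d_\cC(Y(\cdot,1)),\\
\cF_3&=\tilde p-\tau\int_0^t\{\tilde p(\tilde n-\tilde p)+\mu^{-1}h(|W|)\tilde n\}\,dt', &
\cF_4&=\tilde n-N\circ\bar Y .
\end{align*}
The target is the Banach space in which $(Y-Y_0,\tau,\tilde p,\tilde n)$ lies. All operators in this section commute with the fixed group, and we restrict them to equivariant maps and invariant functions.

If $\cF=0$, then $\bar Y=Y$ parametrizes the field lines and $(p,n,\Phi)$ solves \eqref{model}. This solution is smooth. Indeed, for $k\ge0$ and $0<\beta<1$, Schauder theory and then \eqref{ode} give
\begin{equation}\label{boot}
p,n\in C^{k,\beta}\ \Longrightarrow\ \Phi\in C^{k+2,\beta},\ n\in C^{k+1,\beta}\ \Longrightarrow\ p\in C^{k+1,\beta}.
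\end{equation}
So the zeros of $\cF$ correspond one-to-one to the smooth solutions with $\nabla\Phi\ne0$. At this stage the densities may have either sign.

\begin{lem}\label{ana}
The map $\cF$ is real-analytic on $\cO$.
\end{lem}

\begin{proof}
H\"older spaces are Banach algebras, and composition on the left with a real-analytic function is an analytic operation on them. In particular $\bar Y$ is analytic in $Y$. The pull-back of $\pa/\pa x_j$ by $\bar Y$ has the entries of $(D\bar Y)^{-1}$ as coefficients. It is therefore an analytic family of operators $C^{k+1,\alpha}(Q)\to C^{k,\alpha}(Q)$ for $k=0,1$.

It follows that the Dirichlet and Robin problems for $\Delta$ pull back to analytic families of isomorphisms on $C^{2,\alpha}(Q)$, whose inverses are analytic too. Hence $\Phi\circ\bar Y$, $W$ and $D^2\Phi\circ\bar Y$ are analytic on $\cO$ with values in $C^{2,\alpha}$, $C^{1,\alpha}$ and $C^\alpha$, respectively. The same reasoning applied to \eqref{N} shows that $N\circ\bar Y$ is analytic with values in $C^{2,\alpha}$.

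It remains to gain one derivative for $W$. For a vector field $\xi$ that is analytic near $\bOm$, the function $w=\xi\cdot\nabla\Phi$ satisfies
\[
\Delta w=\xi\cdot\nabla(p-n)+2D\xi:D^2\Phi+\Delta\xi\cdot\nabla\Phi .
\]
The pull-back of the right side is analytic with values in $C^\alpha$. First take $\xi=e_j-\pa_jH\,\nabla H/|\nabla H|^2$. It is tangent to $\pa\Om$, so $w=0$ there, and $w\circ\bar Y$ is analytic with values in $C^{2,\alpha}$.

Next take $\xi=\nabla H$. Since $\Phi$ is constant on each electrode, on $\pa\Om$ we have
\[
\pa_\nu w=\pa_\nu H\,\{p-n-(\nabla\cdot\nu)\pa_\nu\Phi\}+D^2H(\nu,\nabla\Phi),
\]
where $\nu$ is extended as the gradient of the signed distance. No second derivatives of $\Phi$ occur here. Thus the pull-back of the Robin datum $\pa_\nu w+w$ is analytic with values in $C^{1,\alpha}$, and again $w\circ\bar Y$ is analytic with values in $C^{2,\alpha}$.

Each $\pa_j\Phi$ is a combination of these functions $w$ with analytic coefficients. So $W$ is analytic with values in $C^{2,\alpha}$. Since $W\neq0$, the same is true of $h(|W|)$.
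\end{proof}

\subsection{Fredholm property}

\begin{lem}\label{fred}
At every zero of $\cF$, the derivative with respect to $(Y,\tau,\tilde p,\tilde n)$ is a Fredholm operator of index zero.
\end{lem}

\begin{proof}
Consider a variation $(\delta Y,\delta\tau,\delta\tilde p,\delta\tilde n)$. The variation of $\bar Y$ is
$\eta=\delta Y-t\,(\nu\cdot\delta Y(\cdot,1))\,\nu$, with $\nu$ evaluated at $Y(y,1)$. The variation of $p$ at a fixed point of $\Om$ is
\[
p'=\{\delta\tilde p-(\nabla p\circ Y)\cdot\eta\}\circ Y^{-1},
\]
and there is a similar formula for $n'$. Because the solution is smooth, $p',n'\in C^{2,\alpha}$. Linearizing \eqref{poi} and \eqref{N}, we obtain $\Phi'\in C^{4,\alpha}$ and $N'\in C^{3,\alpha}$, with the corresponding bounds. The chain rule, applied pointwise, gives
\[
\delta W=(D^2\Phi\circ Y)\eta+\nabla\Phi'\circ Y,\qquad
\delta(N\circ\bar Y)=(\nabla n\circ Y)\cdot\eta+N'\circ Y .
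\]
The last term of each formula is bounded in $C^{3,\alpha}$, so it defines a compact operator. We drop these two terms and show that the remaining operator is invertible.

Let $(g_1,\dots,g_4)$ be given. The second equation reads $\nu\cdot\delta Y(\cdot,1)=g_2$, so that $\eta=\delta Y-tg_2\nu$. The first becomes
\[
\delta Y-\tau\int_0^t(D^2\Phi\circ Y)(\delta Y-t'g_2\nu)\,dt'-\delta\tau\int_0^tW\,dt'=g_1 .
\]
This is a Volterra equation with smooth coefficients. Since $\pa_tW=\tau(D^2\Phi\circ Y)W$, its unique solution is $\delta Y=t\,\delta\tau\,W+S$, where $S\in C^{2,\alpha}$ depends only on $g_1,g_2$. At $t=1$ we have $\nu\cdot W>0$, so the second equation determines $\delta\tau\in C^{2,\alpha}(\cA)$. The fourth equation now gives $\delta\tilde n$. The third is then a Volterra equation for $\delta\tilde p$.
\end{proof}

\subsection{Reduction near a trivial state}

\begin{lem}\label{red}
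A trivial state that is a limit of discharges in $\cO$ has a critical voltage. Near the trivial state with a critical voltage $\la_0$, the Lyapunov--Schmidt method reduces $\cF=0$ to a scalar analytic equation
\[
\ve\,G(\la,\ve)=0,\qquad G(\la,0)=R(\la)-1 .
\]
The discharges near that state are the real solutions with $\ve>0$.
\end{lem}

\begin{proof}
At a trivial state, the derivative of $(\cF_1,\cF_2,\cF_3)$ with respect to $(Y,\tau,\tilde p)$ is invertible. Indeed, its third component is $\delta\tilde p$, which determines $\Phi'$, and then $\delta Y$ and $\delta\tau$ are found as above. We eliminate these unknowns by the implicit function theorem and identify $Q$ with $\bOm$ through $Y_0$. The fourth equation becomes
\[
\tilde n=\cT(\la,\tilde n)=T_\la\tilde n+O(\|\tilde n\|^2).
\]
If discharges converge to the trivial state, then by compactness of $T_\la$ a subsequence of $\tilde n/\|\tilde n\|$ converges to a nonnegative fixed vector of norm one. Hence $R=1$.

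Now let $R(\la_0)=1$. Because the eigenvalue is algebraically simple, the system
\[
\cT(\la,\tilde n)-\tilde n=\sigma\varphi_\la,\qquad\varphi_\la^*(\tilde n)=\ve
\]
determines $(\tilde n,\sigma)$ as analytic functions of $(\la,\ve)$ near $(\la_0,0)$. They satisfy $\tilde n=\ve\varphi_\la+O(\ve^2)$ and $\sigma=\ve(R(\la)-1)+O(\ve^2)$. Put $G=\sigma/\ve$. For small real $\ve$, the density $n$ is strictly positive exactly when $\ve>0$. In that case $p>0$ off $\cA$ by \eqref{ode}.
\end{proof}

\section{Global Bifurcation}\label{S4}

We use the analytic continuation method of Dancer \cite{Da} and of Buffoni and Toland \cite{BT}. To dispense with transversality we keep track of multiplicities modulo two, in the spirit of Rabinowitz \cite{Ra}. The facts about analytic sets that we use can be found in \cite{Ch}.

Near a real zero $z$, the map $\cF$ extends holomorphically to the complexified space, and its full derivative is Fredholm of index one. By the Lyapunov--Schmidt method its complex zeros form a finite-dimensional analytic set. The germ of this set at $z$ has finitely many irreducible components.

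Let $\Gamma$ be a component of complex dimension one. At its points near $z$, other than $z$, it is smooth and meets no other component. At such a point we restrict $\cF$ to a transversal complex hyperplane. The result is a holomorphic map of index zero with an isolated zero. The multiplicity of that zero is the number of nearby preimages of a generic small value. It is unchanged by Lyapunov--Schmidt reduction, and by homotopy invariance it depends neither on the hyperplane nor on the point. We call it the multiplicity of $\Gamma$. For one equation in two variables, it is the exponent of the corresponding irreducible factor.

A \emph{branch} at $z$ is a one-dimensional component that has odd multiplicity and is invariant under complex conjugation. Let $\cM$ be the set of pairs $(z,\Gamma)$, where $z\in\cO$ is a real zero and $\Gamma$ is a branch at $z$.

\begin{thm}\label{man}
$\cM$ is a one-dimensional real-analytic manifold without boundary. The projection $\cM\to\cO$ is analytic, locally injective and proper.
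\end{thm}

\begin{proof}
A branch $\Gamma$ at $z$ has an injective holomorphic parametrization by a disc, namely its Puiseux parametrization. Conjugation lifts to an antiholomorphic involution that fixes the center, and in a suitable coordinate this is the usual conjugation. So the real points of $\Gamma$ are the injective analytic image of an open interval. At each of these points other than $z$, the germ of $\Gamma$ is the only branch. We take these intervals as charts. They are analytically compatible, and distinct branches at $z$ have disjoint charts.

No other branches occur at real points near $z$. Indeed, a one-dimensional component that is not invariant meets its conjugate only at $z$, and so has no other real point. A component of even multiplicity keeps that multiplicity at nearby points. A component of higher dimension has that same dimension at all of its nearby points. Thus, over a small neighborhood of $z$, the set $\cM$ is contained in finitely many compact arcs. Since the zero set is closed in $\cO$, the projection is proper.
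\end{proof}

The continuation described by $\cM$ is unique. Suppose that an injective analytic arc of solutions runs along one half of a branch up to $z$. By the identity theorem its complexification lies in that branch, so the arc continues along the other half.

\begin{lem}\label{par}
Let $\la_0$ be a zero of $R-1$ of order $m$. Among the halves of branches at the trivial state with voltage $\la_0$, the number that consist of discharges is congruent to $m$ modulo two.
\end{lem}

\begin{proof}
By the Weierstrass preparation theorem, $G$ is a unit times $\prod_jG_j^{m_j}$, where the $G_j$ are distinct irreducible Weierstrass polynomials in $\la-\la_0$. Let $G_*$ be the product of those $G_j$ for which $m_j$ is odd. It has real coefficients, its degree is congruent to $m$, and its roots are simple for small $\ve>0$. So the number of its real roots is congruent to $m$. By Lemma \ref{red}, these roots trace out the half-branches in question.
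\end{proof}

\section{Positive Densities}\label{S5}

\begin{lem}\label{pos}
The discharges form a relatively open subset of $\cF^{-1}(0)$. A limit of discharges in $\cO$ is a discharge or a trivial state.
\end{lem}

\begin{proof}
If $p,n\ge0$ and $n\not\equiv0$, then $n$ is strictly positive by the maximum principle and Hopf's lemma. This is an open condition, and it implies $p>0$ off $\cA$ by \eqref{ode}. If $n\equiv0$, then \eqref{ode} gives $p\equiv0$.
\end{proof}

In this section we consider discharges with $\la\le\Lambda$. The positive constants $c$ and $C$ may depend on $\Lambda,\Om,a,b,\ga,\mu$. We use the following classical linear estimates.

\begin{itemize}
\item[(E1)] If $p-n$ is bounded, then $\Phi$ is bounded in $W^{2,q}$ for every $q<\infty$ \cite{GT}, and $\nabla\Phi$ has modulus of continuity $Cr\log(1/r)$ for small $r$ \cite{Yu}. If moreover $p-n$ has modulus of continuity $\omega$, then $\|D^2\Phi\|_\infty\le C+C\int_0^1\omega(r)r^{-1}dr$ \cite{Bu}.
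\item[(E2)] Since $0\le\Phi\le\Lambda$, the problem for $e^\Phi n$ is uniformly elliptic. For $d\le3$, Stampacchia's truncation argument \cite{St}, with the embeddings of $H^1(\Om)$ into $L^4(\Om)$ and $L^4(\cC)$, gives
\[
\|n\|_\infty\le C\big(\|hn\|_{L^3(\Om)}+\|p\,\pa_\nu\Phi\|_{L^3(\cC)}\big).
\]
If $p$ and $n$ are bounded, then $n$ is bounded in $W^{1,q}$ for every $q<\infty$, by the $L^q$ theory of the Dirichlet and conormal problems. Recall that the electrodes do not touch.
\end{itemize}

\subsection{Bounds for the densities}

\begin{lem}\label{cmp}
Let $m$ be a $C^1$ function. Suppose that $n\le m(\Phi)$ and $\kappa n\le\mu m'(\Phi)$ on the field line from $\cA$ to $x$. Then $p(x)\le m(\Phi(x))$. In particular,
\begin{equation}\label{pn}
\|p\|_\infty\le(1+\kappa\la/\mu)\|n\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
At the anode $p=n\le m(\Phi)$. Wherever $p>m(\Phi)$, we see from \eqref{ode} and \eqref{hb} that $\dot p\le f\le m'(\Phi)|\nabla\Phi|^2$, so $p-m(\Phi)$ does not increase. For \eqref{pn} take $m(\Phi)=(1+\kappa\Phi/\mu)\|n\|_\infty$.
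\end{proof}

For any $C^1$ function $B$, equations \eqref{ode} and \eqref{poi} give
\begin{equation}\label{ren}
\nabla\cdot(B(p)\nabla\Phi)=B'(p)f+\{B(p)-pB'(p)\}(p-n).
\end{equation}

\begin{pro}\label{bd}
Every discharge with $\la\le\Lambda$ satisfies $\|p\|_\infty+\|n\|_\infty\le C$ and $\la\ge c$.
\end{pro}

\begin{proof}
Put
\[
M=\|p\|_\infty+\|n\|_\infty,\qquad D=1+\int_\Om(p-n)^2,\qquad I=\int_\Om hn=\mu\int_\cC p\,\pa_\nu\Phi .
\]
We bound $I$ by $D$, then $D$ by $\log M$, and finally $M$ by $D$.

By \eqref{ion} and \eqref{hb},
\[
\mu\nabla\cdot(e^{-\kappa\Phi/\mu}p\nabla\Phi)=e^{-\kappa\Phi/\mu}(hn-\kappa p|\nabla\Phi|^2)\le h|n-p|\le a|\nabla\Phi||p-n| .
\]
Integration gives $I\le C\|\nabla\Phi\|_2D^{1/2}$. Multiplying \eqref{poi} by the bounded function $\Phi-\la H$, we find $\|\nabla\Phi\|_2^2\le CD^{1/2}$. Hence
\begin{equation}\label{ID}
I\le CD^{3/4}.
\end{equation}

The second step is a version of the entropy estimate for drift-diffusion systems \cite{GG}. Multiplying \eqref{ele} by $\Phi$ and integrating by parts twice, we get
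\[
-\int_\Om n(p-n)+\int_\Om n|\nabla\Phi|^2+\int_\cC n\,\pa_\nu\Phi=\int_\Om hn\Phi+\ga\la I\le CI .
\]
We also integrate \eqref{ren} with $B(p)=p\log(1+p)$. The boundary flux is nonnegative, so
\[
\int_\Om\Big(p-\frac p{1+p}\Big)(p-n)\le CI\log(2+M).
\]
Adding the two inequalities gives $D\le CI\log(2+M)+CD^{1/2}$. By \eqref{ID} it follows that $D\le C\log^4(2+M)$.

Finally, $\|\Phi\|_{H^2}\le CD^{1/2}$. So $\|hn\|_{L^4(\Om)}$ and $\|p\pa_\nu\Phi\|_{L^4(\cC)}$ are at most $CMD^{1/2}$, while the corresponding $L^1$ norms are at most $CI$. By interpolation, (E2) and \eqref{pn},
\[
M\le CI^{1/9}(MD^{1/2})^{8/9}.
\]
Thus $M\le CID^4\le CD^5\le C\log^{20}(2+M)$, which bounds $M$.

Suppose that $\la\to0$ along a sequence of discharges. Then $\Phi\to0$ uniformly, and in $C^1$ by (E1). But (E2) and \eqref{pn} give $0<M\le C\|\nabla\Phi\|_\infty M$, a contradiction.
\end{proof}

\begin{lem}\label{cpt}
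For each $j$, the discharges and trivial states with $\la\le j$ and $|\nabla\Phi|\ge1/j$ are bounded in every $C^k(\bOm)$ and form a compact subset of $\cO$.
\end{lem}

\begin{proof}
The field lines leave $\cA$ with normal speed at least $1/j$ and reach $\cC$ within time $j^3$. By Proposition \ref{bd} and (E1), their flow is uniformly H\"older continuous. By (E2) and \eqref{ode}, so are $n$ and $p$. Now \eqref{boot} gives bounds in every $C^k$. The limit of a convergent subsequence is again a solution with $|\nabla\Phi|\ge1/j$, and $Y$ and $\tau$ converge smoothly. Lemma \ref{pos} completes the proof.
\end{proof}

\subsection{The field does not vanish in a ring}

For a ring of revolution, $\Sigma$ will denote a plane through the axis. The gradient of an invariant function is tangent to $\Sigma$. For a planar ring we put $\Sigma=\mathbb R^2$.

\begin{lem}\label{top}
Let $\Om$ be a ring. Let $\Phi\in C^2(\bOm)$ be invariant, with $\Phi=0$ on $\cA$, $\Phi=\la>0$ on $\cC$, and $|\Delta\Phi|\le C|\nabla\Phi|$. Then $\nabla\Phi\ne0$ in $\bOm$.
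\end{lem}

\begin{proof}
By the maximum principle and Hopf's lemma, $\nabla\Phi$ is a nonzero normal vector on $\pa\Om$. Suppose that it vanishes at $x_0\in\Om\cap\Sigma$. A nonconstant solution of our differential inequality cannot be flat at a point \cite{Ar}. By the expansion theorem of \cite{HW,CF}, there is then a nonzero homogeneous harmonic polynomial $P$ of degree $m\ge2$ such that
\[
\nabla\Phi(x)=\nabla P(x-x_0)+o(|x-x_0|^{m-1}).
\]
If $d=3$ and $x_0$ is off the axis, the symmetry makes $P$ constant in the direction normal to $\Sigma$. If $x_0$ is on the axis, it makes $P$ a zonal harmonic.

In polar coordinates on $\Sigma$ we therefore have $P=r^mg(\vartheta)$. Here $g$ is a multiple either of $\cos m(\vartheta-\vartheta_0)$ or of $P_m(\cos\vartheta)$, where $P_m$ is the Legendre polynomial. In both cases $g$ has exactly $2m$ zeros, all simple. So $\nabla P=r^{m-1}(mg\,e_r+g'e_\vartheta)$ has an isolated zero of index $1-m$.

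Thus every zero of $\nabla\Phi$ in $\Om\cap\Sigma$ is isolated and has negative index. On each component of $\Om\cap\Sigma$ the indices add up to zero, because the field is normal to both boundary curves. Hence there are no zeros.
\end{proof}

\begin{pro}\label{field}
If $\Om$ is a ring, then every discharge with $\la\le\Lambda$ satisfies $|\nabla\Phi|\ge c$ in $\bOm$.
\end{pro}

\begin{proof}
Take any sequence of such discharges. By Proposition \ref{bd}, (E1) and (E2), we may assume that $\la_k\to\la>0$, $\Phi_k\to\Phi$ in $C^1$ and $n_k\to n$ uniformly. Moreover $n_k$ and $f_k$ are bounded in $C^{1/2}$. It suffices to prove that $\nabla\Phi\ne0$ in $\bOm$.

The function $e^\Phi n$ is a nonnegative weak supersolution of the conormal problem. By the strong minimum principle, applied after even reflection near $\cC$, either $n\equiv0$ or $n>0$ off $\cA$. In the first case $\Phi=\la H$ by \eqref{pn}, and we are done. So we assume the second. From now on $k$ is large, and constants may depend on the sequence but not on $k$. Let $\varrho$ be the distance to $\cA$, and let $M$ be a common bound for the densities.

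\smallskip
\emph{Step 1: $\Phi>0$ off $\cA$.} On a ball compactly contained in $\Om$ we have $n_k\ge\delta>0$. We use \eqref{ren} with $B(p)=(p^2+\delta^2)/(2\delta)$ for $p\le\delta$ and $B(p)=p$ for $p\ge\delta$. Its last term is nonpositive, so on that ball
\[
\nabla\cdot(B(p_k)\nabla\Phi_k)\le C|\nabla\Phi_k|,\qquad \delta/2\le B(p_k)\le C .
\]
The weak Harnack inequality \cite[Theorem 8.18]{GT} therefore holds for $\Phi_k$ uniformly in $k$, and it passes to the limit. So the zero set of $\Phi$ is open and closed in $\Om$. It is empty because $\Phi=\la$ on $\cC$.

\smallskip
\emph{Step 2: the field does not vanish on $\cA$.} The equation
\[
\Delta n_k+\nabla\Phi_k\cdot\nabla n_k+(p_k-n_k+h)n_k=0
\]
has bounded coefficients. Near $\cA$ we thus have uniform $W^{2,q}$ bounds, and Hopf's barrier gives $n_k\ge c\varrho$. Hence $|\nabla n_k|\ge c$ and $|\Delta n_k|\le C$ in a fixed collar $\{\varrho\le\varrho_1\}$. Choose $K$ so large that $\Delta e^{Kn_k}>0$ in this collar. By Step 1 we can then choose $\ve>0$ such that
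\[
\ve e^{KM}\le\Phi_k\ \text{ on }\{\varrho\ge\varrho_1\},\qquad \ve e^{KM}K\kappa M\le\mu .
\]
Let $\theta$ be the maximum of $\ve e^{Kn_k}-\Phi_k$ over $\bOm$. This function equals $\ve$ on $\cA$. Suppose that $\theta>\ve$. Then the maximum is attained at a point $x_1$ with $0<\varrho(x_1)<\varrho_1$. Put
\[
m(\phi)=K^{-1}\log\big((\phi+\theta)/\ve\big).
\]
We have $n_k\le m(\Phi_k)$ everywhere, with equality at $x_1$. On the field line from $\cA$ to $x_1$ we have $\Phi_k+\theta\le\ve e^{KM}$, and therefore $\mu m'(\Phi_k)\ge\kappa M$. Lemma \ref{cmp} gives $p_k(x_1)\le n_k(x_1)$, that is, $\Delta\Phi_k(x_1)\le0$. Then $\Delta(\ve e^{Kn_k}-\Phi_k)>0$ at an interior maximum, which is impossible.

So $\theta=\ve$, and $\Phi_k\ge\ve Kn_k\ge c\varrho$ near $\cA$. Consequently there is $\varrho_0>0$ such that
\begin{equation}\label{col}
\nabla\Phi_k\cdot\nabla\varrho\ge c\quad\text{on }\{\varrho\le2\varrho_0\}.
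\end{equation}

\smallskip
\emph{Step 3: $p_k$ is uniformly H\"older continuous.} Each field line crosses the layer $\{\varrho_0/2\le\varrho\le\varrho_0\}$ exactly once. It spends a time at least $c$ there, and $f_k\ge c$ in the layer. From then on $n_k\ge c$, and $\dot p_k\ge f_k$ whenever $p_k\le n_k$. Hence
\[
p_k\ge m_0>0\quad\text{on }\{\varrho\ge\varrho_0\}.
\]
In that region $w=\log p_k$ satisfies $\dot w=n_k-e^w+f_ke^{-w}$. The derivative of the right side with respect to $w$ is at most $-m_0$.

On $\{\varrho\le2\varrho_0\}$ the backward field lines reach $\cA$ transversally in bounded time, by \eqref{col}. So $p_k$ is uniformly H\"older continuous there, as in Lemma \ref{cpt}. Now follow the field lines backward from two points $x,x'$ of $\{\varrho\geq\varrho_0\}$, for a time $T$ or until one of them reaches $\{\varrho=\varrho_0\}$. If they stay within a distance $\eta\le\varrho_0$ of each other, then Gronwall's inequality for the difference of the values of $w$ gives
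\begin{equation}\label{mod}
|p_k(x)-p_k(x')|\le C(e^{-m_0T}+\eta^\beta)
\end{equation}
with a fixed $\beta>0$. If the lines are stopped before time $T$, we have used the H\"older bound in the collar for the initial difference.

We apply \eqref{mod} twice, with $r=|x-x'|$. First, for fixed $T$, the modulus of continuity in (E1) lets us take $\eta\to0$ as $r\to0$, uniformly in $k$. So the $p_k$ have a common modulus of continuity $\omega$. Second, put $A_k=1+\|D^2\Phi_k\|_\infty$. For small $r$ we may take $\eta=\sqrt r$ and $T=cA_k^{-1}\log(1/r)$. So $p_k$ also has the modulus $Cr^{c/A_k}$. By (E1),
\[
A_k\le C+C\int_0^1\min\{\omega(r),Cr^{c/A_k}\}\frac{dr}r
=C+CA_k\int_0^\infty\min\{\omega(e^{-A_ku}),Ce^{-cu}\}\,du .
\]
If $A_k\to\infty$ along a subsequence, the last integral tends to zero by dominated convergence, which is a contradiction. So $A_k$ is bounded, and $p_k$ is bounded in some $C^{\beta'}$. Schauder theory then bounds $\Phi_k$ in $C^{2,\beta'}$ and $n_k$ in $C^{1,\beta'}$. In particular $\Phi_k\to\Phi$ in $C^2(\bOm)$, and $p_k$ converges uniformly to $p=n+\Delta\Phi$.

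\smallskip
\emph{Step 4: $p=n$ and $D^2\Phi=0$ on $Z=\{\nabla\Phi=0\}$.} Let $x_0\in Z$. Then $\varrho(x_0)>2\varrho_0$. On a time interval of length one, the backward field line of $\Phi_k$ from $x_0$ converges to the constant $x_0$. We integrate \eqref{ode} along it and pass to the limit. This gives $p(n-p)=0$ at $x_0$. Since $p(x_0)\ge m_0$, we have $p(x_0)=n(x_0)$, so $D^2\Phi(x_0)$ has zero trace.

If $x_0\in\cC$, then $D^2\Phi(x_0)\le0$ because $\Phi\le\la$, and hence $D^2\Phi(x_0)=0$. If $x_0\in\Om$, choose $\Sigma$ through $x_0$. The Hessian of $\Phi|_\Sigma$ at $x_0$ is singular, since otherwise $\nabla\Phi_k$ would have a zero nearby. For $d=2$, a singular symmetric matrix of trace zero vanishes. The same argument applies for $d=3$ off the axis, because the normal to $\Sigma$ then lies in the kernel of $D^2\Phi(x_0)$. On the axis $D^2\Phi(x_0)=\operatorname{diag}(\sigma,\sigma,-2\sigma)$, and its restriction to $\Sigma$ is singular only if $\sigma=0$.

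\smallskip
\emph{Step 5: conclusion.} Differentiating \eqref{ode}, we find that $v=\nabla p_k$ satisfies
\[
\dot v=-D^2\Phi_k\,v+(n_k-2p_k)v+p_k\nabla n_k+\nabla f_k,\qquad v|_\cA=0 .
\]
The last two terms are bounded by Step 3. By Step 4 there is a neighborhood $U$ of $Z$ in which $|D^2\Phi_k|+n_k-2p_k\le-m_0/2$. Outside $U$ this quantity is bounded, and $\dot\Phi_k=|\nabla\Phi_k|^2\ge c$. So each field line spends a total time at most $C$ outside $U$. Gronwall's inequality now gives
\[
|\nabla p_k|\le C\int_0^\infty e^{C-m_0t/2}\,dt\le C .
\]
Since $p_k\Delta\Phi_k=f_k-\nabla p_k\cdot\nabla\Phi_k$, the limit satisfies $|\Delta\Phi|\le C|\nabla\Phi|$ on $\{\varrho\ge\varrho_0\}$. In the rest of $\bOm$ this inequality follows from \eqref{col}. By Lemma \ref{top}, $Z$ is empty.
\end{proof}

\subsection{The global curve}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main3}]
Let $\cM_+$ be the part of $\cM$ that lies over discharges. It is open by Lemma \ref{pos}. Its closure is a countable union of compact sets by Theorem \ref{man} and Lemma \ref{cpt}. So each of its components is a circle or an open arc. An end of such an arc either converges in $\cM$ or leaves every compact subset of $\cM$. By Lemmas \ref{pos} and \ref{red}, the convergent ends are exactly the half-branches counted in Lemma \ref{par}.

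Since $R<1$ near zero and $R(\la_1)>1$, the orders of the zeros of $R-1$ in $(0,\la_1)$ add up to an odd number. Hence an odd number of ends converge to trivial states with voltage below $\la_1$. Every arc has two ends, so some arc $\cK$ has exactly one end of this kind. We parametrize it by $s\in(0,\infty)$, starting from that end. It is an analytic curve by Theorem \ref{man}, and it is continuous in every $C^k$ by Lemma \ref{cpt}.

If the other end converges, then (ii) holds. If it does not, then properness and Lemma \ref{cpt} give
\[
\la(s)+\frac1{\min|\nabla\Phi(s)|}\to\infty\quad\text{as }s\to\infty .
\]
By Proposition \ref{bd}, either (i) or (iii) holds. In a ring, Proposition \ref{field} excludes (iii).

If $\la^\dagger$ is the only critical voltage below $\la_1$, then $\la_0=\la^\dagger$. If $R'(\la^\dagger)\ne0$, then the equation $G=0$ of Lemma \ref{red} defines a single arc $\la=\la(\ve)$. Its continuation is unique by the remark after Theorem \ref{man}. The lower bound for the densities in case (i) is proved in Proposition \ref{high} below.
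\end{proof}

\section{Asymptotically High Voltage}\label{S6}

\begin{pro}\label{high}
Suppose that $\ga(e^{aL}-1)\ne1$. Then for all large $\la$, the number $R(\la)-1$ has the sign of $\ga(e^{aL}-1)-1$, and every discharge satisfies $\|p-n\|_\infty\ge c\sqrt\la$.
\end{pro}

In particular, the situation studied in \cite[Proposition 6.1]{SS4}, with bounded densities at unbounded voltage, does not arise.

\begin{proof}
Constants are now independent of $\la$. We treat two cases together. In the first, $(p,n,\Phi)$ is a discharge and we put $\rho=1$. In the second, $\Phi=\la H$, $n=\varphi_\la$, $p$ is as in the definition of $T_\la$, and $\rho=R(\la)$. Let $\cL=-\Delta+\nabla\Phi\cdot\nabla$. In both cases, for $\psi,\chi\in C^2(\bOm)$ with $\psi|_\cA=0$,
\begin{align}
\rho\int_\Om n\,\cL\psi+\rho\int_\cC n\,\pa_\nu\psi&=\int_\Om hn\psi+\ga\mu\int_\cC p\psi\,\pa_\nu\Phi,\label{w1}\\
\mu\int_\cC p\chi\,\pa_\nu\Phi&=\int_\Om hn\chi+\mu\int_\Om p\,\nabla\Phi\cdot\nabla\chi .\label{w2}
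\end{align}
Put $v=\|\nabla\Phi-\la\nabla H\|_\infty$, so that $v\le C\|p-n\|_\infty$ for a discharge. It suffices to show that $\rho-1$ has the stated sign whenever $v\le c_*\sqrt\la$, with $c_*$ small and $\la$ large. Let $\ell(x)$ be the arclength from $\cA$ to $x$ along the field line of $H$. It is smooth, and $\nabla H\cdot\nabla\ell=|\nabla H|$.

\smallskip
\emph{The case $\ga(e^{aL}-1)<1$.} Choose $a_1>a$ such that $\psi=\ga(e^{a_1\ell}-1)\le1$. Then $\pa_\nu\psi\ge0$ on $\cC$, and for some $\theta>1$ and large $\la$,
\[
\cL\psi\ge a_1\la|\nabla H|(\psi+\ga)-C(1+v)\ge\theta h\,(\psi+\ga).
\]
By \eqref{w1}, and \eqref{w2} with $\chi=1$, we get $\rho\theta\le1$.

\smallskip
\emph{The case $\ga(e^{aL}-1)>1$.} Choose $a_1<a_2<a$ and $L_1<L$ with $\ga(e^{a_1L_1}-1)>1$. There is a smooth function $g=g(\ell)$ such that
\[
g(0)=0,\qquad g'(0)>0,\qquad 0\le g'\le a_1(g+\ga),\qquad g=1\ \text{ for }\ell\ge L_1 .
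\]
Let $\sigma(x)$ be the total length of the field line of $H$ through $x$, minus a regular value $L_2\in(L_1,L)$ of that length. Then $\max\sigma>0$, $\nabla H\cdot\nabla\sigma=0$ and $\sigma^2+|\nabla\sigma|^2\ge c$. On $\cA$ the vectors $\nabla\ell$ and $\nabla H$ are parallel, so $|\nabla\ell\cdot\nabla\sigma|\le C\ell\le Cg$ in $\bOm$.

With $\ve=C_1v/\la$ we define
\[
\chi=\{\sigma-\ve(1-H)\}_+^3,\qquad \zeta=\sigma-\ve(1-H)(1-g),\qquad \psi=g\,\zeta_+^3 .
\]
We fix $C_1$ so large that $\nabla\Phi\cdot\nabla\chi\ge0$. On $\cC$ we have $\psi=\chi$ and $\pa_\nu\psi=0$, because $g=1$ near $\cC\cap\{\sigma\ge0\}$. For large $\la$ the definitions also give
\[
\chi\ge\zeta_+^3-3\ve g\zeta_+^2,\quad \nabla\ell\cdot\nabla\zeta\ge-Cg,\quad
|\nabla\Phi\cdot\nabla\zeta|\le Cv,\quad \zeta^2+|\nabla\zeta|^2\ge c .
\]
Where $\zeta>0$ we compute
\[
\cL\psi=\zeta^3\cL g-6\zeta^2g'\,\nabla\ell\cdot\nabla\zeta+g\,(3\zeta^2\cL\zeta-6\zeta|\nabla\zeta|^2),
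\]
and $\cL g\le a_1\la|\nabla H|(g+\ga)+C(1+v)$. Therefore
\begin{align*}
\cL\psi-a_2\la|\nabla H|(\psi+\ga\chi)
&\le\{-c\la+C(1+v)\}\zeta^3+g\{C(1+v)\zeta^2-c\zeta\}\\
&\le\{-c\la+C(1+v)^2\}\zeta^3\le0,
\end{align*}
by Young's inequality, provided that $c_*$ is small and $\la$ is large. Where $\zeta\le0$, the left side vanishes.

Since $h/(\la|\nabla H|)\to a$ uniformly, we conclude that $\cL\psi\le\theta h\,(\psi+\ga\chi)$ for some $\theta<1$. Then \eqref{w1} and \eqref{w2} give
\[
\rho\theta\int_\Om hn(\psi+\ga\chi)\ge\int_\Om hn(\psi+\ga\chi)>0,
\]
so that $\rho>1$.
\end{proof}

\section{Sparking Voltage under Townsend's Condition}\label{S7}

\begin{proof}[Proof of Theorem \ref{spark}]
Proposition \ref{high} gives the sign of $R-1$ at high voltage. If $\ga(e^{aL}-1)>1$, we apply Theorem \ref{main} with $\la_1$ larger than every critical voltage. Then (ii) is impossible, so (i) holds.

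By Lemma \ref{KR} and the implicit function theorem, the set $\{(\la,\ga):R=1\}$ is covered by countably many analytic graphs $\ga=\ga_j(\la)$. On such a graph, $\pa_\la R=0$ exactly where $\ga_j'=0$. An analytic function on an interval has at most countably many critical values. This proves the last assertion.
\end{proof}

\end{document}
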